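# Coded Caching with Heterogeneous Cache Sizes and Link Qualities: Three Users and Beyond

Claude

*Autonomous unpublished manuscript*

## Abstract

Centralized coded caching is considered for users with unequal caches, served over a shared link and one private link each. The minimum worst-case latency is known for two users. Here it is determined for three users with arbitrary cache sizes and $N\ge 6$ files, when the private links are absent or have equal capacities. For arbitrary private links and $N\ge3$, the best three-user latency under uncoded placement is found. Coded placement is shown to improve on it by a factor of at most $1+1/N$, and this factor is sharp. For $K$ users and $N\ge K(K+1)/2$ files, the optimal latency is found for small, unequal caches and unequal links. Finally, for equal caches, equal private links and a sufficiently large finite library, the Maddah-Ali–Niesen scheme is shown to be optimal at every cache size within two classes of codes: linear codes, and codes whose shared message depends only on the requested files.

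## I. Introduction

In the coded caching problem of Maddah-Ali and Niesen [1], a server with $N$ files fills the caches of $K$ users before their requests are known, and later serves all the requests with one broadcast. For equal caches and $N\ge K$, the scheme of [1] is optimal under uncoded placement [2], [3]. Less is known when the placement may be coded. Tian [4] solved the two-user case. Yu, Maddah-Ali and Avestimehr [5] showed that, for $N\ge K(K+1)/2$, the scheme is within a factor of 2 of the optimum, and is optimal for caches of size at most $N/K$. As $N\to\infty$, their bounds are tight for $K\le5$, and on roughly the upper half of the memory range for larger $K$. Linear codes for three users are studied in [6], [7].

For unequal caches, the case of two users and two files is solved in [8], and in greater generality in [9]. Cao, Zhang, Chen, Liu, Kang and Gündüz [10] found the optimal latency for two users, any number of files, and arbitrary shared and private links. For more users and a shared link only, Ibrahim, Zewail and Yener [11] found the optimal rate under *uncoded* placement for three users, and for $K$ users with small or large total memory. In [12] they gave coded placements that do better, without a matching converse. To our knowledge, the optimal tradeoff for three unequal caches has remained open.

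This paper extends the results of [10] beyond two users. Its contributions are as follows.

1. For three users and $N\ge6$, we find the optimal rate for all cache sizes (Theorem 1), and the optimal latency when the private links have equal capacities (Theorem 2(a)). No restriction is placed on the code.

2. For three users, $N\ge3$ and arbitrary caches and links, we find the optimal latency $T_u$ under uncoded placement. The unrestricted optimum lies between $\frac{N}{N+1}T_u$ and $T_u$ (Theorem 2(b)).

3. For any $K$ and $N\ge K(K+1)/2$, we prove a converse for arbitrary caches and links that is tight when the caches are small (Theorem 3). Again, no restriction is placed on the code.

4. For any $K$, we prove that the entire tradeoff of [1] is optimal among codes whose shared message depends only on the requested files, if $N\ge K(K+1)/2$. The same holds among all linear codes if $N\ge (K^3+2K-3)/3$ (Theorem 4). Both classes allow placement that is coded across files.

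We do not obtain the optimal latency for all parameters. Section VI states what is left open.

### A. Notations

We write $[n]=\{1,\dots,n\}$, $[0]=\emptyset$ and $x^+=\max\{x,0\}$. A set used as a subscript denotes a collection, as in $Z_S=(Z_k)_{k\in S}$. Entropies are normalized so that one file has entropy 1.

## II. System Model

The server holds $N\ge\max\{K,2\}$ independent, uniformly distributed files $W_1,\dots,W_N$ of $F$ bits each. The cache sizes are $0\le M_1\le\dots\le M_K\le N$, and we set $M_0=0$ and $m_k=M_k/N$. The shared link carries $R_cF>0$ bits per unit time, and the private link of User $k$ carries $R_{pk}F\ge0$.

For a latency $T$, put $r_c=TR_c$ and $r_k=TR_{pk}$. A *code with latency $T$* consists of:

1. cache contents $Z_k=\phi_k(W_{[N]})$ of at most $M_kF$ bits;
2. for each demand $D=(d_1,\dots,d_K)\in[N]^K$, a shared message $X_c^D$ of at most $r_cF$ bits and private messages $X_{pk}^D$ of at most $r_kF$ bits, all functions of the files;
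3. decoders that recover $W_{d_k}$ from $(Z_k,X_c^D,X_{pk}^D)$, for every $D$ and $k$.

The infimum of $T$ over all $F$ and all codes is denoted by $T^*$. Without private links, we write $r_c^*=R_cT^*$. Rounding of subfile sizes costs $o(F)$ bits and is ignored.

**Definition 1.** A code has *uncoded placement* if each $Z_k$ is a fixed subset of the library bits. It is *request-local* if each $X_c^D$ is a function of $W_{d_1},\dots,W_{d_K}$. It is *linear* if the files are vectors over a finite field and all caches and messages are linear functions of them.

As in [4], [10], the converse proofs use file-index symmetry. Given a code, take files with $N!$ parts, and run the code on each part with a different relabelling of the files. This preserves the latency, the normalized cache sizes and each property in Definition 1. Every joint entropy of the new code is an average over all relabellings, so it is invariant under them. All codes in the converse proofs are taken to be of this form.

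For $S\subseteq[K]$, define
$$h_S(n)=H(Z_S\mid W_{[n]}),\qquad a_S(n)=h_S(n)-h_S(n+1),\qquad \alpha_k=a_{\{k\}}(0).$$
We abbreviate $h_{\{1,2\}}$ to $h_{12}$, and so on. For fixed $n$, $h_S(n)$ is submodular, and hence subadditive, in $S$.

**Lemma 1.** *The function $h_S(n)$ is concave in $n$, with $h_S(N)=0$. For $0\le n<N$, the ratio $h_S(n)/(N-n)$ is nondecreasing, and*
$$a_S(0)\le a_S(n)\le \frac{h_S(n)}{N-n},\qquad \alpha_k\le m_k,\qquad h_k(n)\le M_k-n\alpha_k. \tag{1}$$

*Proof.* We have $a_S(n)=1-H(W_{n+1}\mid Z_S,W_{[n]})$. This is nondecreasing in $n$, by symmetry and because conditioning reduces entropy. All the claims follow from $h_S(n)=\sum_{i=n}^{N-1}a_S(i)$ and $h_k(0)\le M_k$. ∎

## III. Shared Link Problem with Three Users

Let $K=3$, with no private links. Define five affine functions of the cache sizes:
$$
\begin{aligned}
L_1&=1-\frac{M_1}{N},\\
L_2&=2-\frac{3M_1}{N}-\frac{M_2-M_1}{N-1},\\
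L_3&=3-\frac{6M_1}{N}-\frac{3(M_2-M_1)}{N-1}-\frac{M_3-M_2}{N-2},\\
L_4&=\frac53-\frac{M_1+M_2}{N}-\frac{M_3-M_2}{3(N-1)},\\
L_5&=2-\frac1N-\frac{(2N-3)M_1}{N^2}-\frac{M_2}{N}-\frac{M_3-M_2}{N(N-1)}.
\end{aligned}
$$
Their constant terms are denoted by $(\kappa_1,\dots,\kappa_5)=(1,2,3,\frac53,2-\frac1N)$.

**Theorem 1.** *For three users and $N\ge6$,*
$$r_c^*=\max\{L_1,L_2,L_3,L_4,L_5\}. \tag{2}$$
*For $3\le N\le5$, (2) holds whenever the maximum is attained by a term other than $L_3$.*

### A. The converse proof of Theorem 1

The proof uses three lemmas, proved in Appendices A–C. They are stated in enough generality for the later sections. The first is the successive decoding bound of [5], [13], with private links added.

**Lemma 2.** *Let $u_1,\dots,u_s$ be distinct users, and let $S_k=\{u_1,\dots,u_k\}$. Then*
$$r_c+\sum_{k=1}^s r_{u_k}\ \ge\ s-\sum_{k=1}^s a_{S_k}(k-1). \tag{3}$$

The second lemma selects a good order of the users. It extends the weighting used for two users in [10] and the equal-cache bound of [5]. Define
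$$\Lambda_K=\sum_{k=1}^K\binom{K-k+2}{2}\frac{M_k-M_{k-1}}{N-k+1}. \tag{4}$$

**Lemma 3.** *Let $N\ge K(K+1)/2$. For $S\subseteq[K]$ and $0\le n\le N$, let $g_S(n)$ be concave in $n$ and submodular in $S$, with $g_S(N)=g_\emptyset(n)=0$ and $g_{\{k\}}(0)\le M_k$. Then there is an order of the users for which*
$$\sum_{k=1}^K\big[g_{S_k}(k-1)-g_{S_k}(k)\big]\le\Lambda_K, \tag{5}$$
*where $S_k$ is the set of the first $k$ users in that order.*

The third lemma uses demands in which two users request the same file. Such demands were exploited for equal caches in [4], [5].

**Lemma 4.** *For $K=3$ and every permutation $(i,j,k)$ of $(1,2,3)$,*
$$3r_c+2r_i+2r_j+r_k\ \ge\ 5-2\alpha_i-\alpha_j-\sum_{u=1}^3\frac{M_u-\alpha_u}{N-1}. \tag{6}$$
*The inequality remains true with $h_u(1)$ in place of $M_u-\alpha_u$.*

Suppose that all the private rates equal some $r_p\ge0$. We show that
$$r_c+\kappa_ir_p\ge L_i,\qquad i=1,\dots,5. \tag{7}$$
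The case $r_p=0$ is the converse of Theorem 1.

For $s=1,2,3$, we have $L_s=s-\Lambda_s$. Applying Lemmas 2 and 3 to the first $s$ users, with $g=h$, proves (7) for $i=s$. This requires $N\ge3$ for $s=2$ and $N\ge6$ for $s=3$.

Next, average (6) over the orders $(1,2,3)$ and $(1,3,2)$, with weights $\frac{N-2}{N-1}$ and $\frac1{N-1}$. The terms in $\alpha_3$ cancel. Using $\alpha_1\le m_1$, we obtain
$$3r_c+5r_p\ge5-\frac{3M_1}{N}-\frac{(N-3)\alpha_2+M_2+M_3}{N-1}. \tag{8}$$
Substituting $\alpha_2\le m_2$ gives (7) for $i=4$.

Finally, Lemma 2 for the order $(1,2)$, together with (1), gives
$$r_c+2r_p\ge2-\alpha_1-\frac{M_1-\alpha_1+M_2-\alpha_2}{N-1}\ge2-\frac{2M_1}{N}-\frac{M_2-\alpha_2}{N-1}. \tag{9}$$
Add $N-3$ times (9) to (8). The terms in $\alpha_2$ cancel, and division by $N$ gives (7) for $i=5$. The cases $i=4,5$ require only $N\ge3$. ∎

### B. The achievability proof of Theorem 1

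We show that the rate $\max_iL_i^+$ is achievable for $N\ge3$ and all $0\le M_1\le M_2\le M_3$. For later use, cache sizes above $N$ are allowed here. The proof is by memory-sharing among nine points, whose schemes come from [1], [10]–[12].

| Point | $(M_1,M_2,M_3)$ | Rate | Functions equal to the rate |
|---|---|---|---|
| $O$ | $(0,0,0)$ | $3$ | $L_3$ |
| $P_1$ | $(N/3,N/3,N/3)$ | $1$ | $L_2,L_3,L_4,L_5$ |
| $P_2$ | $(0,\frac{N-1}2,\frac{N-1}2)$ | $3/2$ | $L_2,L_3$ |
| $P_3$ | $(0,0,N-2)$ | $2$ | $L_2,L_3$ |
| $B$ | $(2N/3,2N/3,2N/3)$ | $1/3$ | $L_1,L_4$ |
| $C$ | $(N,N,N)$ | $0$ | $L_1$ |
| $E$ | $(0,N-1,N-1)$ | $1$ | $L_1,L_2,L_5$ |
| $G$ | $(N/2,N/2,N-\frac12)$ | $1/2$ | $L_1,L_2,L_4,L_5$ |
| $V$ | $(N/3,2N/3,2N/3)$ | $2/3$ | $L_1,L_4,L_5$ |

Points $O$ and $C$ are trivial, and $B$ is achieved in [1]. The other schemes are as follows, where superscripts index equal parts of a file.

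- **Points $P_k$**, described for any $K$. Let $s=K-k+1$, and split each file into $s$ parts $W_n^k,\dots,W_n^K$. Users $1,\dots,k-1$ store nothing. User $j\ge k$ stores $N-k+1$ parity symbols of a systematic maximum distance separable code applied to $(W_1^j,\dots,W_N^j)$.

  The server sends $k-1$ distinct files, including those requested by Users $1,\dots,k-1$. Each User $j\ge k$ then recovers every $W_n^j$. The server also sends $W_{d_i}^j\oplus W_{d_j}^i$ for $k\le i<j\le K$. The nonzero caches have size $(N-k+1)/s$, and the rate is $K-(s+1)/2$.

- **Point $E$.** Users 2 and 3 store all $W_n\oplus W_{n+1}$. The server sends $W_{d_1}$, from which they recover the library.

- **Point $G$.** User 1 stores all halves $W_n^1$, and User 2 stores all $W_n^2$. User 3 stores all $W_n^1$ and all $W_n^2\oplus W_{n+1}^2$. The server sends $W_{d_1}^2\oplus W_{d_2}^1$. User 3 extracts $W_{d_1}^2$ and recovers the library.

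- **Point $V$.** User 1 stores all thirds $W_n^1$, and Users 2 and 3 store all $W_n^2,W_n^3$. The server sends $W_{d_1}^2\oplus W_{d_2}^1$ and $W_{d_1}^3\oplus W_{d_3}^1$.

The points $O,P_3,G,C$ form a convex quadrilateral in the plane $M_1=M_2$, with $P_1$ on the side $OC$. Let $\mathcal P$ be the pyramid over this quadrilateral with apex $E$. It is the union of the tetrahedra $EOP_3P_1$, $EP_3GP_1$ and $EGCP_1$.

The point $P_2$ lies on $OE$, the point $B$ lies on $P_1C$, and $V$ lies in the triangle $EP_1C$. Hence $\mathcal P$ is the union of seven tetrahedra. By the table, memory-sharing achieves

- $L_3$ on $OP_1P_2P_3$;
- $L_2$ on $EP_1P_2P_3$ and $EP_1P_3G$;
- $L_5$ on $GVEP_1$;
- $L_4$ on $GVP_1B$;
- $L_1$ on $GVBC$ and $GVCE$.

It remains to treat ordered triples outside $\mathcal P$. Let $\Delta$ be the triangle with vertices $(0,0)$, $(0,N-1)$ and $(N,N)$ in the $(M_1,M_2)$ plane. The face $OEC$ lies in the plane $M_3=M_2$ and projects onto $\Delta$. The union of the triangles $P_3EG$ and $EGC$ also projects onto $\Delta$.

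If $(M_1,M_2)\in\Delta$, we can therefore lower $M_3$ until we reach one of these two triangles. The rate there is $L_2$ or $L_1$, and neither depends on $M_3$. If $(M_1,M_2)\notin\Delta$ and $M_1\le N$, we lower $M_2$ and $M_3$ to the point of $EC$ with the same $M_1$, where the rate is $L_1$. If $M_1>N$, no transmission is needed. ∎

### C. Comparison and analysis

When $M_3=N$, the third user needs nothing, and Theorem 1 reduces to the two-user rate $\max\{L_1,L_2\}$ of [10] for every $N\ge3$.

Some condition on $N$ is needed for the term $L_3$. For $N=3$ and caches of size $1/3$, rate 2 is achievable [14], whereas $L_3=7/3$.

The schemes of [12] have the rates $L_1,\dots,L_4$, so Theorem 1 proves them optimal for $N\ge6$ wherever they are feasible. The term $L_5$ does not appear there, and it cannot be dropped. For $N=6$ and caches $(1,4,4)$, we have $L_5=11/12$, while the largest of the other terms is $9/10$. The arXiv version of [12, Theorem 1] asserts that $9/10$ is achievable at this point. However, its Region III construction then gives the subfile $W^{(3)}_{n,\{3\}}$ the size $-F/18$. Thus (2) also corrects that statement.

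## IV. General Problem with Three Users

We now restore the private links. With the outer maximum taken over the permutations $(i,j,k)$ of $(1,2,3)$, let
$$
T_u=\max_{(i,j,k)}\max\left\{\frac{1-m_i}{R_c+R_{pi}},\ \frac{2-2m_i-m_j}{R_c+R_{pi}+R_{pj}},\ \frac{3-3m_i-2m_j-m_k}{R_c+R_{pi}+R_{pj}+R_{pk}},\ \frac{5-3m_i-2m_j-m_k}{3R_c+2R_{pi}+2R_{pj}+R_{pk}}\right\}. \tag{10}
$$

**Theorem 2.** *Let $K=3$.*

*(a) If $N\ge6$ and $R_{p1}=R_{p2}=R_{p3}=R_p$, then*
$$T^*=\max_{1\le i\le5}\frac{L_i}{R_c+\kappa_iR_p}. \tag{11}$$

*(b) For $N\ge3$ and arbitrary links, the optimal latency under uncoded placement is $T_u$, and*
$$\frac{N}{N+1}\,T_u\le T^*\le T_u. \tag{12}$$

**Remark 1.** Both ends of (12) are attained without private links. With empty caches, $T^*=T_u$. At Point $E$, we have $R_cT^*=1$ and $R_cT_u=1+1/N$. Without private links, the value of $T_u$ was found in [11].

### A. Converse proof of Theorem 2

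The converse for (a) is (7).

Under uncoded placement, $a_S(n)$ does not depend on $n$. Hence $a_S(n)=h_S(n)/(N-n)\le\sum_{k\in S}m_k$. Lemma 2 with $s=1,2,3$ and the second form of Lemma 4 then give $T\ge T_u$.

For a general code we treat $(i,j,k)=(1,2,3)$. The argument does not use the order of the cache sizes, so it applies to every permutation. Lemma 2 with $s=1$ gives
$$r_c+r_u\ge1-\alpha_u. \tag{13}$$
Since $\alpha_u\le m_u$, this handles the first term of (10).

For the second term, add $N-1$ copies of (3) for the order $(1,2)$ to (13) for $u=1$ and $u=2$. By (1),
$$(N+1)(r_c+r_1+r_2)\ge2N-N\alpha_1-\alpha_2-h_{12}(1)\ge2N-2M_1-M_2.$$

For the third term, add $N-2$ copies of (3) for $(1,2,3)$, two copies for $(2,1)$, and one for $(3,1)$. This gives $(N+1)(r_c+r_1+r_2+r_3)\ge3N-\Theta$, where
$$\Theta=(N-2)\alpha_1+2\alpha_2+\alpha_3+Na_{12}(1)+a_{13}(1)+(N-2)a_{123}(2).$$
By (1) and submodularity,
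$$(N-2)a_{123}(2)\le h_{12}(2)+h_{13}(2)-h_1(2),\qquad (N-2)\alpha_1\le h_1(2),\qquad (N-1)a_{12}(1)\le h_{12}(1).$$
Therefore
$$\Theta\le2\alpha_2+\alpha_3+2h_{12}(1)+h_{13}(1)\le3M_1+2M_2+M_3.$$

For the fourth term, let $Q=3r_c+2r_1+2r_2+r_3$. Add $N-1$ copies of (6) to (13) for $u=1,1,2,2,3$. The left sides of these five inequalities sum to at most $2Q$, so
$$(N+1)Q\ge5N-(2N-1)\alpha_1-(N-1)\alpha_2-M_1-M_2-M_3\ge5N-3M_1-2M_2-M_3.$$
Thus $(N+1)T\ge NT_u$. ∎

### B. Achievability proof of Theorem 2(a)

Let $T$ be the right side of (11). Since $L_i\le\kappa_i$, the number $\ell=1-TR_p$ is positive. Send the last $(1-\ell)F$ bits of each requested file over the private links. Apply Section III-B to the first $\ell F$ bits, for which the normalized cache sizes are $M_k/\ell$. The shared rate is
$$\ell\max_iL_i(M_1/\ell,M_2/\ell,M_3/\ell)^+=\max_i(L_i-\kappa_iTR_p)^+\le TR_c. \qquad ∎$$

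### C. Achievability proof of Theorem 2(b)

Let $T=T_u$ and $c_i=(1-m_i-r_i)^+$. This is the amount that User $i$ will take from the shared link. For every permutation $(i,j,k)$,
$$c_i\le r_c,\qquad c_i+c_j\le r_c+m_i,\qquad c_i+c_j+c_k\le r_c+2m_i+m_j,\qquad 2c_i+2c_j+c_k\le3r_c+m_i. \tag{14}$$
When all the $c$'s in one of these inequalities are positive, it restates a term of (10). When one of them is zero, it follows from $r_c\ge0$ and the earlier inequalities in the list.

Suppose that nonnegative numbers $z$ and $x_{ij}=x_{ji}$ satisfy
$$2z+x_{ij}\le\min\{m_i,m_j\},\qquad z+x_{ij}+x_{ik}\le c_i \tag{15}$$
for all permutations. In every file, reserve a segment of size $z$ for each pair of users to store, and a segment of size $\max_jx_{ij}$ for User $i$ to store. These six segments can be disjoint: if $x_{ij}\ge x_{ik}\ge x_{jk}$, their total size is $3z+2x_{ij}+x_{ik}\le m_i+c_i\le1$.

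The server sends one three-user XOR of size $z$, using the segments stored by pairs. For each pair $\{i,j\}$, it sends one two-user XOR of size $x_{ij}$, using the individual segments of Users $i$ and $j$.

User $i$ thereby receives an amount $z+x_{ij}+x_{ik}\le1-m_i$ of its file, at positions that do not depend on the demand. It can thus fill its cache up to $m_i$ per file with other positions. Of what it still lacks, an amount $1-m_i-c_i\le r_i$ is sent privately, and the rest is sent uncoded over the shared link. With $c=c_1+c_2+c_3$, the shared rate is
$$c-2z-x_{12}-x_{13}-x_{23}. \tag{16}$$

We now choose the parameters so that (16) is at most $r_c$.

- **Case 1: $c\le r_c$.** Set all the parameters to zero.

- **Case 2: $r_c<c\le2r_c$.** Set $z=0$ and $y=c-r_c$. Choose $x_{ij}\in[(y-c_k)^+,\min\{m_i,m_j\}]$ with sum $y$. Then (15) holds and (16) equals $r_c$.

  Such a choice exists. The intervals are nonempty by the second inequality of (14), and their upper ends sum to at least $y$ by the third. Their lower ends sum to at most $y$. This is clear if at most one is positive, follows from $c_i\le r_c$ if two are, and follows from $c\le2r_c$ if all three are.

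- **Case 3: $c>2r_c$.** Set $z=c-2r_c$ and $x_{ij}=r_c-c_k\ge0$. The first condition of (15) is the last inequality of (14), and the second holds with equality. Again (16) equals $r_c$. ∎

## V. General Problem with $K$ Users

Define
$$\theta_k=\frac{(K-k+1)(M_k-M_{k-1})}{N-k+1},\qquad T_1=\frac{K-\Lambda_K}{R_c+\sum_{k=1}^KR_{pk}}.$$

**Theorem 3.** *If $N\ge K(K+1)/2$, then $T^*\ge T_1$ for all caches and links. Equality holds whenever*
$$0\le T_1\max_kR_{pk}\le1-\sum_{k=1}^K\theta_k. \tag{17}$$

For $K=2$, $T_1$ is the sum-rate term in the main theorem of [10]. Without private links, Theorem 3 proves that the small-memory scheme of [12, Theorem 2] is optimal for $N\ge K(K+1)/2$.

To go beyond small caches, let all the private links have capacity $R_p\ge0$. Define
$$A_t=\sum_{l=1}^t(K+1-l),\qquad \widetilde T=\max_{t\in[K]}\frac{A_t-\Lambda_K}{\binom{t+1}{2}R_c+A_tR_p}.$$
If all the caches have size $M$, then $\Lambda_K=\binom{K+1}2M/N$.

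**Theorem 4.** *Let all the private links have capacity $R_p$.*

*(a) If $N\ge K(K+1)/2$, every request-local code has latency at least $\widetilde T$.*

*(b) If the caches are equal and $N\ge(K^3+2K-3)/3$, every linear code has latency at least $\widetilde T$.*

*(c) If the caches are equal, $\widetilde T$ is achieved by codes that are both linear and request-local.*

**Remark 2.** Part (a) allows arbitrary nonlinear placement and delivery. All the schemes in this paper and in [1], [10]–[12] are request-local. For large $N$, the first segment not covered by [5] is $K=6$, $t=2$. There, [5, Theorem 4] gives $3r_c+24M/N\ge11$ in the limit. Within its two classes, Theorem 4 gives the tight inequality $3r_c+21M/N\ge11$.

### A. Converse proofs of Theorems 3 and 4

The converse of Theorem 3 follows from Lemmas 2 and 3, with $s=K$ and $g=h$.

Theorem 4 rests on two further lemmas, proved in Appendices D and E. Both hold for every $t\in[K]$, arbitrary private rates and every numbering of the users. Put
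$$\Phi_t=\binom{t+1}2r_c+\sum_{k=1}^K\min\{t,K+1-k\}\,r_k.$$

**Lemma 5.** *Every request-local code satisfies*
$$\Phi_t\ge A_t-\sum_{k=1}^K\sum_{j=1}^ka_j(k-1).$$

**Lemma 6.** *Every linear code satisfies*
$$\Phi_t\ge A_t-\alpha_1-\sum_{k=2}^K\sum_{j=1}^k\frac{h_j(k-1)}{N-k+1}.$$

Bounds with similar triangular coefficients are known for linear exact-repair regenerating codes [15]. They are not used here.

For equal private rates $r_p$, we have $\Phi_t=\binom{t+1}2r_c+A_tr_p$ under every numbering. To prove (a), apply Lemma 3 to $g_S(n)=\sum_{j\in S}h_j(n)$, and use the resulting order in Lemma 5. This gives $\Phi_t\ge A_t-\Lambda_K$, as required.

To prove (b), let $m=M/N$ and $\delta=m-\frac1K\sum_j\alpha_j\ge0$. By (1),
$$\frac{h_j(k-1)}{N-k+1}\le m+\frac{k-1}{N-k+1}(m-\alpha_j).$$
Averaging Lemma 6 over all numberings therefore gives
$$\Phi_t\ge A_t-\binom{K+1}2m+\delta\left(1-\sum_{k=2}^K\frac{k(k-1)}{N-k+1}\right).$$
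The last sum is at most $\frac{K^3-K}{3(N-K+1)}$, which is at most 1 by the assumption on $N$. ∎

### B. Achievability proofs of Theorems 3 and 4

For Theorem 3, use the scheme of Point $P_k$ on a fraction $\theta_k$ of every file, for each $k\in[K]$. User $j$ then needs a cache of size $\sum_{k\le j}(M_k-M_{k-1})=M_j$. The remaining fraction is not cached and is sent uncoded. The total rate over all links is
$$K-\sum_k\theta_k\frac{K-k+2}{2}=K-\Lambda_K.$$
By (17), an amount $T_1R_{pk}$ of the uncached part can be sent over private link $k$. This leaves the rate $T_1R_c$ on the shared link.

For Theorem 4(c), the scheme of [1] achieves rate $(K-t)/(t+1)$ at $M=tN/K$, for $t=0,\dots,K$. The line $\binom{t+1}2r_c=A_t-\binom{K+1}2M/N$ passes through the points with indices $t-1$ and $t$. Send a fraction $\widetilde TR_p<1$ of each request privately, and use memory-sharing between these points on the rest. As in Section IV-B, the shared rate is at most
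$$\max_t\frac{\big(A_t(1-\widetilde TR_p)-\Lambda_K\big)^+}{\binom{t+1}2}\le\widetilde TR_c. \qquad ∎$$

## VI. Conclusions

The two-user characterization of [10] has been extended to three users with arbitrary caches. The extension is exact for equal private links and $N\ge6$, and within the sharp factor $1+1/N$ for arbitrary links and $N\ge3$. For any number of users and a sufficiently large library, the optimum has been found for small caches. For equal caches and equal private links, it has been found at every cache size among linear codes and among request-local codes.

Four questions remain open:

1. the exact three-user latency for all unequal private links;
2. the three-user rate in the tetrahedron $OP_1P_2P_3$ for $3\le N\le5$;
3. the full tradeoff for four or more unequal caches;
4. whether Theorem 4 holds for all codes.

For the last question, our results show that a code beating the scheme of [1] on a large library would have to be nonlinear, and its shared message would have to depend on files that nobody requested.

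## Appendix

### A. Proof of Lemma 2

Choose a demand in which User $u_k$ requests $W_k$, and put $S_0=\emptyset$. Since this user can decode,
$$
\begin{aligned}
H(X_c\mid Z_{S_{k-1}},W_{[k-1]})+r_{u_k}&\ge H(X_c,X_{pu_k}\mid Z_{S_k},W_{[k-1]})\\
&\ge H(W_k\mid Z_{S_k},W_{[k-1]})+H(X_c\mid Z_{S_k},W_{[k]}).
\end{aligned}
$$
The first term on the last line is $1-a_{S_k}(k-1)$. Summing over $k$ and using $H(X_c)\le r_c$ gives (3). ∎

### B. Proof of Lemma 3

The assumptions imply $N>K$. Let $C_k=\binom{K-k+2}2$ for $k\le K+2$. Let $b_k=C_k/(N-k+1)$ for $k\le K$, and $b_{K+1}=b_{K+2}=0$. Then $b_1\le1$ by the assumption on $N$. For $k<K$,
$$\frac{b_{k+1}}{b_k}=\frac{K-k}{K-k+2}\cdot\frac{N-k+1}{N-k}\le1.$$
So the numbers $w_i=b_i-b_{i+1}$ are nonnegative, and $\sum_iw_iM_i=\Lambda_K$.

Choose a random order as follows. Start from $(1,\dots,K)$, and move User $i$ to the front with probability $w_i$. With the remaining probability $1-b_1$, leave the order unchanged. Then $S_k=[k-1]\cup\{i\}$ with probability $w_i$ for each $i>k$, and $S_k=[k]$ otherwise.

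Write $\partial g_S(n)=g_S(n)-g_S(n+1)$. The mean of the left side of (5) is
$$J=\sum_{k=1}^K\Big[(1-b_{k+1})\,\partial g_{[k]}(k-1)+\sum_{i>k}w_i\,\partial g_{[k-1]\cup\{i\}}(k-1)\Big].$$

For $0\le k<i$, let $q_i(k,n)=g_{[k]\cup\{i\}}(n)-g_{[k]}(n)$. By submodularity, $q_i(k-1,k)\ge q_i(k,k)$ for $1\le k<i$. Hence
$$\partial g_{[k-1]\cup\{i\}}(k-1)\le\partial g_{[k-1]}(k-1)+q_i(k-1,k-1)-q_i(k,k).$$
When summed over $1\le k<i$, the terms in $q_i$ telescope to at most $M_i-g_{[i]}(i-1)+g_{[i-1]}(i-1)$. Collecting the terms that involve $g_{[k]}$, we get $J\le\Lambda_K+\sum_kJ_k$, where
$$
\begin{aligned}
J_k&=(1-b_{k+1})\,\partial g_{[k]}(k-1)-w_kg_{[k]}(k-1)+w_{k+1}g_{[k]}(k)+b_{k+2}\,\partial g_{[k]}(k)\\
&=(1-b_k)g_{[k]}(k-1)-(1-2b_{k+1})g_{[k]}(k)-b_{k+2}g_{[k]}(k+1).
\end{aligned}
$$

Let $\gamma=g_{[k]}(k)/(N-k)$. Concavity and $g_{[k]}(N)=0$ give
$$g_{[k]}(k-1)\le(N-k+1)\gamma,\qquad g_{[k]}(k+1)\ge(N-k-1)\gamma.$$
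Since $1-b_k\ge0$ and $b_{k+2}\ge0$,
$$J_k\le\gamma\,(1-C_k+2C_{k+1}-C_{k+2})=0.$$
Thus $J\le\Lambda_K$, and some order satisfies (5). ∎

### C. Proof of Lemma 4

The order of the cache sizes is not used, so take $(i,j,k)=(1,2,3)$. If $d_u=1$, then
$$r_c+r_u\ge H(X_c^D,X_{pu}^D\mid Z_u)\ge1-\alpha_u+H(X_c^D\mid Z_u,W_1).$$
With $\epsilon_u=r_c+r_u-1+\alpha_u$, this reads
$$H(X_c^D\mid Z_u,W_1)\le\epsilon_u. \tag{18}$$

Let $Y=(X_c^{(1,1,n)})_{n=2}^N$ and $Y'=(X_c^{(1,n,1)})_{n=2}^N$. By (18),
$$H(Z_u,Y\mid W_1)\le h_u(1)+(N-1)\epsilon_u,\qquad u=1,2. \tag{19}$$

User 3 recovers $W_2,\dots,W_N$ from $Z_3$, $Y$ and $N-1$ private messages. Hence
$$H(Y\mid W_1)\ge(N-1)(1-r_3)-h_3(1). \tag{20}$$
User 2 recovers the same files from $Z_2$, $Y'$ and $N-1$ private messages. Also, $H(Y'\mid Z_1,W_1)\le(N-1)\epsilon_1$ by (18). Hence
$$H(Z_1,Z_2\mid W_1)\ge(N-1)(1-r_2-\epsilon_1). \tag{21}$$

By submodularity,
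$$H(Z_1,Y\mid W_1)+H(Z_2,Y\mid W_1)\ge H(Y\mid W_1)+H(Z_1,Z_2\mid W_1).$$
Inserting (19)–(21) gives
$$\frac{h_1(1)+h_2(1)+h_3(1)}{N-1}\ge2-r_2-r_3-2\epsilon_1-\epsilon_2.$$
This is the second form of the lemma. The first follows from $h_u(1)\le M_u-\alpha_u$. ∎

### D. Proof of Lemma 5

For $l\in[t]$, let $X_l$ be the shared message when each User $j$ requests file $\min\{j+l-1,K\}$. Since the code is request-local, every $X_l$ is a function of $W_{[K]}$. For $0\le l\le\min\{t,K+1-j\}$, define
$$e_{j,l}=I(Z_j;W_{[K]}\mid W_{[j+l-1]},X_{[l]})\ge0.$$

Let $l\ge1$ and $n=j+l-1$. Both $X_l$ and $W_n$ are functions of $W_{[K]}$, so the chain rule gives
$$
\begin{aligned}
e_{j,l-1}-e_{j,l}&=I(Z_j;X_l,W_n\mid W_{[n-1]},X_{[l-1]})\\
&\ge I(Z_j;W_n\mid W_{[n-1]},X_{[l]})\\
&\ge H(W_n\mid W_{[n-1]},X_{[l]})-r_j.
\end{aligned}
$$
The last step holds because User $j$ decodes $W_n$ from $Z_j$, $X_l$ and one private message.

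Sum over $l\in[t]$ and $j\in[K+1-l]$. For fixed $l$, the entropies on the right add up to
$$H(W_l,\dots,W_K\mid W_{[l-1]},X_{[l]})\ge K+1-l-lr_c.$$
For fixed $j$, the left sides add up to at most $e_{j,0}=\sum_{k=j}^Ka_j(k-1)$, and $r_j$ occurs $\min\{t,K+1-j\}$ times. Therefore $\sum_je_{j,0}\ge A_t-\Phi_t$. ∎

### E. Proof of Lemma 6

The idea is to give each user a different linear combination of several independent libraries. By linearity, one transmission per library serves all these combinations.

In a linear code, normalized entropies are normalized ranks, and decodability is an inclusion of row spaces. Neither changes under a field extension. We may thus assume that the field contains distinct elements $x_1,\dots,x_K$.

For $i\ge1$, let $\mathbf W(x)=(\mathbf W_1(x),\dots,\mathbf W_N(x))$ be a polynomial of degree less than $i$ whose coefficients are $i$ independent libraries. The symbol $\mathbf W_n$, without an argument, denotes the whole $n$th component polynomial. Define
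$$\hat Z_j=\phi_j(\mathbf W(x_j)),\qquad \eta_i(k,n)=\frac{H(\hat Z_{[k]}\mid\mathbf W_{[n]})}{N-n},\qquad \rho_{i,k}=\eta_i(k,k-1).$$
Both $\eta_i(k,n)$ and $\rho_{i,k}$ are taken to be zero when $i=0$ or $k=0$.

This construction acts separately on the $N!$ parts of the symmetrized code, so it preserves file-index symmetry. The proof of Lemma 1 therefore shows that $\eta_i(k,n)$ is nondecreasing in $n$.

Fix the demand $(1,\dots,K)$. Applying the shared encoder to each coefficient of $\mathbf W$ gives a polynomial $\mathbf X$ with $H(\mathbf X)\le ir_c$. By linearity, $\mathbf X(x_k)$ is the shared message for the library $\mathbf W(x_k)$. So $\mathbf X$, $\hat Z_k$ and one private message determine $\mathbf W_k(x_k)$.

Put $v_{i,k}=H(\mathbf W_k(x_k)\mid\hat Z_{[k]},\mathbf W_{[k-1]})$. As in Appendix A,
$$H(\mathbf X\mid\hat Z_{[k-1]},\mathbf W_{[k-1]})+r_k\ge v_{i,k}+H(\mathbf X\mid\hat Z_{[k]},\mathbf W_{[k]}).$$
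Sum over $k\le K-t+i$, and then over $i\in[t]$. This gives
$$\Phi_t\ge\sum_{i=1}^t\sum_{k=1}^{K-t+i}v_{i,k}, \tag{22}$$
where the double sum has $A_t$ terms.

By symmetry and subadditivity,
$$
\begin{aligned}
(N-k+1)v_{i,k}&\ge H(\mathbf W(x_k)\mid\hat Z_{[k]},\mathbf W_{[k-1]})\\
&=(N-k+1)(1-\rho_{i,k})+H(\hat Z_{[k]}\mid\mathbf W(x_k),\mathbf W_{[k-1]}).
\end{aligned} \tag{23}
$$
Write $\mathbf W(x)=\mathbf W(x_k)+(x-x_k)\mathbf W'(x)$. Then $\mathbf W'$ is a uniform polynomial of degree less than $i-1$, independent of $\mathbf W(x_k)$. Given $\mathbf W(x_k)$:

- the variable $\hat Z_k$ is known;
- for $j<k$, the variable $\hat Z_j$ is equivalent to $\phi_j(\mathbf W'(x_j))$;
- the collection $\mathbf W_{[k-1]}$ is equivalent to $\mathbf W'_{[k-1]}$.

The last entropy in (23) thus equals $(N-k+1)\,\eta_{i-1}(k-1,k-1)$. By the monotonicity of $\eta$,
$$v_{i,k}\ge1+\rho_{i-1,k-1}-\rho_{i,k}. \tag{24}$$

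The index pairs in (22) split into the $K$ diagonals $(t,k),(t-1,k-1),\dots$, one for each $k\in[K]$. Along each diagonal, the $\rho$ terms in (24) telescope to $-\rho_{t,k}$. The diagonal with $k=1$ has a single term, for which we use the exact value $v_{t,1}=1-\alpha_1$. Hence
$$\Phi_t\ge A_t-\alpha_1-\sum_{k=2}^K\rho_{t,k}.$$

Finally, each $\mathbf W(x_j)$ is a uniform library, so
$$(N-k+1)\rho_{t,k}\le\sum_{j=1}^kH(\hat Z_j\mid\mathbf W_{[k-1]}(x_j))=\sum_{j=1}^kh_j(k-1). \qquad ∎$$
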